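# Dispersion in high dimension: a one-sided discrepancy bound and optimal deterministic constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ullrich and Vybíral proved that $O(\varepsilon^{-2}\log^2(1/\varepsilon)\log d)$ points suffice to meet every axis-parallel box of volume greater than $\varepsilon$ in $[0,1]^d$. Wengiel recently improved this to $O(\varepsilon^{-2}\log d)$. We strengthen these results in three ways.

1. The leading constant, as $d\to\infty$, can be taken to be $1$.
2. With $O(\varepsilon^{-2}\log d)$ points, every box $B$ can be made to contain at least a fraction $|B|-\varepsilon$ of the points.
3. Sets of dispersion at most $\varepsilon$ and size $O(\varepsilon^{-2}\log d)$ can be constructed deterministically in time polynomial in $d$ and $1/\varepsilon$. For $\varepsilon=d^{-\alpha}$ with any fixed $\alpha>0$, our constructions have optimal size up to a constant factor.

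## 1. Introduction

A *box* is a product $B=I_1\times\dots\times I_d$ of open subintervals of $[0,1]$, called its *sides*. Its volume is $|B|$. The dispersion $\operatorname{disp}(P)$ of a finite set $P\subset[0,1]^d$ is the largest volume of a box disjoint from $P$. Let $N(\varepsilon,d)$ be the least size of a set of dispersion at most $\varepsilon$. Throughout, $d\ge2$, $[d]=\{1,\dots,d\}$, and $\log$ is the natural logarithm. The constants $c,C$ are absolute unless stated otherwise.

### 1.1 Previous results

Refining work of Sosnovec [So], Ullrich and Vybíral [UV1] proved
$$N(\varepsilon,d)\le 2^7\varepsilon^{-2}\bigl(1+\log_2(1/\varepsilon)\bigr)^2\log_2 d .$$
Litvak [Li] removed one factor $\log(1/\varepsilon)$. Wengiel [W] removed the other and proved, with an unspecified constant,
$$N(\varepsilon,d)\le \frac{C}{\varepsilon^{2}}\min\Bigl\{\log d,\ \Bigl(1+\frac{\log d}{\log(1/\varepsilon)}\Bigr)^2\Bigr\}\qquad(1/d\le\varepsilon\le1/2).\tag{1}$$
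Trödler, Volec and Vybíral [TVV] proved
$$N(\varepsilon,d)\ge \frac{c\log d}{\varepsilon^2\log(1/\varepsilon)}\qquad\bigl(1/(4\sqrt d)\le\varepsilon\le1/4\bigr).\tag{2}$$

Wengiel also settled the polynomial regime. Put
$$\alpha_k=k-1+2^{-k}\quad(k\ge0),\qquad \Psi_k(\varepsilon,d)=\frac d\varepsilon\,(\varepsilon d^k)^{-1/(2^k-1)}\quad(k\ge1).$$
Thus $\alpha_0=0$ and $\Psi_1=\varepsilon^{-2}$. By [W, Theorems 1.1 and 1.2],
$$c\,\Psi_k(\varepsilon,d)\le N(\varepsilon,d)\le C_\alpha\Psi_k(\varepsilon,d)\qquad(\varepsilon=d^{-\alpha},\ \alpha_{k-1}<\alpha\le\alpha_k).\tag{3}$$

All these upper bounds are probabilistic. Ullrich and Vybíral [UV2] asked for constructions of $O(N(\varepsilon,d))$ points in time polynomial in $d$ and $1/\varepsilon$. The deterministic constructions I know of fall short of this:

- The algorithms of [UV2] give $O_\varepsilon(\log d)$ points, in time that is not polynomial in $1/\varepsilon$.
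- The hitting sets of Linial, Luby, Saks and Zuckerman [LLSZ] take polynomial time, but their size is only bounded by a polynomial in $(\log d)/\varepsilon$.
- The algorithm of Bukh and Chao [BC] gives $O(\varepsilon^{-1}d^2\log d)$ points after $d^{O(d)}$ preprocessing steps.

### 1.2 New results

**Theorem 1.** *Let $n\ge1$ and $d\ge2$.*

*(a) Put $\eta=\sqrt{\log(21dn^2)/n}$. There is an $n$-point set $P\subset[0,1]^d$ with*
$$\operatorname{disp}(P)\le\eta\qquad\text{and}\qquad \frac{\#(P\cap B)}n\ge|B|-\frac32\eta\quad\text{for every box }B.$$

*(b) There is an $n$-point set $P\subset[0,1]^d$ with*
$$\frac{\#(P\cap B)}n\ge|B|-C\sqrt{\frac{\log d}n}\quad\text{for every box }B.$$

**Corollary 2.** *For $0<\varepsilon\le1/2$ and $L=\log(21d/\varepsilon^4)$,*
$$N(\varepsilon,d)\le\bigl\lceil\varepsilon^{-2}(L+2\log(2L))\bigr\rceil .$$
*In particular, $\limsup_{d\to\infty}N(\varepsilon,d)/\log d\le\varepsilon^{-2}$.*

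*Proof.* Let $n$ be the right-hand side. Since $L\ge\log672$, we have $2\log(2L)+1\le L$. Hence $n\le2L\varepsilon^{-2}$, and $\log(21dn^2)\le L+2\log(2L)\le n\varepsilon^2$. Apply Theorem 1(a). ∎

For $\varepsilon=10^{-2}$ and $d=10^6$ this gives fewer than $4.4\cdot10^5$ points. The bound of [UV1] is about $1.5\cdot10^9$.

The bound $N(\varepsilon,d)\le C\varepsilon^{-2}\log d$ is the special case of Theorem 1(b) for empty boxes. For general boxes, the best error term I know of was the two-sided bound $O(\sqrt{d/n})$ [HNWW]. No two-sided bound can be logarithmic in $d$, since the star discrepancy is at least $c\min\{1,d/n\}$ [Hi].

Theorem 1(b) also bounds the minimal $k$-dispersion of [HPUV], in which boxes may contain up to $k$ points, by $k/n+C\sqrt{(\log d)/n}$. Slabs give the lower bound $(k+1)/(n+k+1)$. So the minimal $k$-dispersion is $(1+o(1))k/n$ whenever $\sqrt{n\log d}=o(k)$ and $k=o(n)$.

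**Theorem 3.** *For every integer $k\ge1$ there is a deterministic algorithm with the following property. Given $d\ge\max\{2,k\}$ and $\varepsilon=d^{-\alpha}\le1/2$ with $\alpha>\alpha_{k-1}$, it runs in time polynomial in $d/\varepsilon$ and outputs a set $P\subset[0,1]^d$ with $\operatorname{disp}(P)\le\varepsilon$ and*
$$\#P\le C_k\,\Psi_k(\varepsilon,d)\,\min\Bigl\{\log d,\ \Bigl(1+\frac1{\alpha-\alpha_{k-1}}\Bigr)^{k+1}\Bigr\}.$$

The case $k=1$ achieves the bound (1) deterministically, for all $\varepsilon\le1/2$.

**Corollary 4.** *Sets of dispersion at most $\varepsilon$ and of the following sizes can be constructed deterministically in time polynomial in $d/\varepsilon$.*

*(i) At most $C_\alpha N(\varepsilon,d)$, if $\varepsilon=d^{-\alpha}$ with $\alpha>0$ fixed.*

*(ii) At most $C_\gamma\,\varepsilon^{-\gamma}N(\varepsilon,d)$, for any fixed $\gamma\in(0,1)$ and all $d\ge2$, $\varepsilon\le1/4$.*

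Part (i) answers the question of [UV2] in the whole polynomial regime. Part (ii) answers it up to a factor $\varepsilon^{-\gamma}$ for all $\varepsilon\le1/4$.

**What is not proved.** I do not improve the order of magnitude of Wengiel's bounds on $N(\varepsilon,d)$. For fixed $\alpha$ this is impossible by (3). For $\varepsilon\ge d^{-1/2}$, the reduction in [TVV] shows that it would improve the long-standing bounds for cover-free families [KS, EFF]. What is new is the explicit constant, the stronger conclusion, and the deterministic polynomial-time construction.

**Sources of ideas.** Keeping random points away from the boundary goes back to [So, UV1, Li]. Dyadic chaining is used as in [Ai]. Overwriting sets of coordinates chosen by a Kautz–Singleton code appears in [W]. Hashing coordinates and cutting them into consecutive blocks are techniques from [LLSZ, NSS]. Codes are built by conditional expectations in [PR].

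## 2. Proof of Theorem 1

We shrink a uniform random sample towards the centre of the cube. For $0<\eta<1$ let
$$\phi(u)=\frac{\eta+(1-\eta)u}{1+\eta}.$$
This maps $[0,1]$ onto $[\delta,1-\delta]$, where $\delta=\eta/(1+\eta)$.

Take $n$ independent uniform points of $(0,1)^d$, and let $\nu(A)$ be the fraction of them lying in $A$. Let $P$ be obtained by applying $\phi$ to all their coordinates. Almost surely $\#P=n$.

For a box $B$, put $Q_i=\phi^{-1}(I_i)\cap(0,1)$ and $Q=\prod_i Q_i$. Then $\#(P\cap B)/n\ge\nu(Q)$. The *rank* of a box is the number of its sides different from $(0,1)$. If $Q$ is empty, then $|B|\le\delta<\eta$. If $Q$ has rank $0$, then $\nu(Q)=1$. So we need only consider nonempty $Q$ of rank $m\ge1$.

The following gain, exponential in the rank, will pay for the union bound.

**Lemma 5.** $|B|\le(\eta+|Q|)(1+\eta)^{-m}$.

*Proof.* If $Q_i\ne(0,1)$, then $I_i$ meets at most one of $[0,\delta]$ and $[1-\delta,1]$. Therefore $|I_i|\le\delta+(1-2\delta)|Q_i|=\phi(|Q_i|)$.

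For $u,v\in[0,1]$ we have $\phi(u)\phi(v)\le\phi(1)\phi(uv)$, because this is equivalent to $(1-u)(1-v)\ge0$. Hence $|B|\le\phi(1)^{m-1}\phi(|Q|)$, which gives the claim. ∎

**Lemma 6.** *Let $m\ge1$ and $\mu,x\ge0$. Suppose that $(1-e^{-\beta})\mu\le\beta x+m\eta^2$ for all $\beta>0$. Then $(\eta+\mu)(1+\eta)^{-m}\le x+\frac32\eta$. If $x=0$, then $(\eta+\mu)(1+\eta)^{-m}\le\eta$.*

*Proof.* If $x=0$, let $\beta\to\infty$. This gives $\eta+\mu\le\eta(1+m\eta)\le\eta(1+\eta)^m$.

In general, take $\beta=2m\log(1+\eta)$. From $1-e^{-\beta}\ge\beta e^{-\beta/2}$ and $\log(1+\eta)\ge\eta/(1+\eta/2)$ we get
$$\frac{\mu}{(1+\eta)^m}\le x+\frac{\eta^2}{2\log(1+\eta)}\le x+\frac\eta2+\frac{\eta^2}4 .$$
Now add $\eta(1+\eta)^{-m}\le\eta-\eta^2/2$. ∎

For a fixed measurable set $A$ we have $\mathbb E\,e^{-\beta n\nu(A)}\le\exp(-n|A|(1-e^{-\beta}))$. By Markov's inequality, with probability at least $1-e^{-a}$,
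$$(1-e^{-\beta})|A|\le\beta\nu(A)+a/n\qquad\text{for all }\beta>0.\tag{4}$$
No union bound over $\beta$ is needed: the failure events have the form $\{\nu(A)<x_\beta\}$, so they are nested. Using $1-e^{-\beta}\ge\beta-\beta^2/2$ and optimizing $\beta$, we see that (4) implies
$$|A|\le\nu(A)+\sqrt{2a|A|/n}.\tag{5}$$

An *$R$-grid box* is a box with endpoints in $R^{-1}\mathbb Z$. There are at most $(dR^2)^m/m!$ of rank $m$. Apply (4) to each of them with $a=m\log(edR^2)$. Except with probability at most $e^{1/e}-1<0.45$, every $R$-grid box $Q'$ of every rank $m\ge1$ satisfies
$$(1-e^{-\beta})|Q'|\le\beta\nu(Q')+\frac{m\log(edR^2)}n\qquad\text{for all }\beta>0.\tag{6}$$
The largest $R$-grid box inside $Q$ is empty or has the same rank $m$ as $Q$. It satisfies (6) in both cases, and its volume is at least $|Q|-2m/R$.

*Proof of (a).* We may assume $\eta<1$. Take $R=n$ and a sample satisfying (6). Since $e^3<21$,
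$$(1-e^{-\beta})|Q|\le\beta\nu(Q)+\frac{m(\log(edn^2)+2)}n\le\beta\nu(Q)+m\eta^2 .$$
Lemmas 5 and 6 give both assertions. ∎

*Proof of (b).* Take $j_0=\lceil2\log_2d\rceil$, $R=2^{j_0}$ and $\eta^2=\log(edR^2)/n$. Then $\eta\le C\sqrt{(\log d)/n}$, so we may again assume $\eta<1$.

Let $Q^{(j)}$ be the largest $2^j$-grid box inside $Q$, possibly empty. These boxes increase to $Q$. The set $D_j=Q^{(j+1)}\setminus Q^{(j)}$ has volume at most $2d2^{-j}$ and is determined by $Q^{(j+1)}$. So there are at most $4^{d(j+1)}$ nonempty possibilities for it.

Apply (5) to all of these sets, for all $j\ge j_0$, with $a=2d(j+1)$. The failure probability is at most $\sum_{j\ge2}(4/e^2)^{2(j+1)}<0.04$. Hence some sample satisfies (6) and, for every $Q$,
$$|Q\setminus Q^{(j_0)}|-\nu(Q\setminus Q^{(j_0)})\le\sum_{j\ge j_0}\sqrt{\frac{8d^2(j+1)2^{-j}}n}\le C\sqrt{\frac{\log d}n}.$$
By Lemmas 5 and 6,
$$|B|\le\frac{\eta+|Q^{(j_0)}|}{(1+\eta)^m}+|Q\setminus Q^{(j_0)}|\le\nu(Q)+\frac32\eta+C\sqrt{\frac{\log d}n}.\qquad∎$$

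## 3. Tools for the deterministic construction

Put $\rho(y)=\min\{y,1-y\}$. The *depth* of an interval $I$ is $z(I)=\sup_{y\in I}\rho(y)$. Note that $|I|\le2z(I)$. We use two elementary facts.

**(F1)** At most $\log(1/|B|)/\rho(y)$ sides of $B$ miss a given $y\in(0,1)$.

Indeed, such a side has $1-|I_i|\ge\rho(y)$, and $\sum_i(1-|I_i|)\le\log(1/|B|)$.

**(F2)** If $|I|\ge2^{-j}$, then $I$ contains a point $y\in2^{-j-2}\mathbb Z$ with $\rho(y)\ge z(I)/2$.

Indeed, $\{y\in I:\rho(y)>z(I)/2\}$ is an open interval of length at least $|I|/2$.

### Seeds and hashes

Our objects depend on a *seed* $t\in\mathbb Z$. They are always periodic in $t$, with period a power of two. A combination of several objects is therefore periodic with the largest of their periods. Probabilities below refer to a uniform seed in one period. The algorithm simply lists all seeds in that period.

For an integer $M\ge1$, an *$M$-hash with $q$ buckets* is a sequence of maps $h_t:[d]\to[q]$ such that $\Pr[h_t(i)=h_t(j)]\le1/M$ for all $i\ne j$.

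**Lemma 7.** *One can compute, in time polynomial in $dM$, $M$-hashes with $q$ buckets and period $p$, where*

- *(H0) $q=d$ and $p=1$; or*
- *(H1) $q=4M$ and $p\le C\min\{M,d\}\log d$; or*
- *(H2) $q=p\le CM\bigl(1+\log d/\log(2M)\bigr)$.*

*Proof.* The identity map gives (H0). It also gives (H1) when $M\ge d$.

For (H1) with $M<d$, let $p$ be the least power of two with $p\ge4M\log_2d$. Choose the $pd$ values $h_t(i)\in[4M]$ independently and uniformly. Let $A_{ij}$ count the seeds in one period with $h_t(i)=h_t(j)$. Then
$$\mathbb E\sum_{i<j}2^{A_{ij}}\le d^2e^{p/(4M)}\le2^{p/M}.$$
Fix the values one at a time without increasing the conditional expectation, which is an explicit sum of $\binom d2$ products. At the end, $A_{ij}\le p/M$ for all $i<j$.

For (H2), let $s=\lceil\log d/\log(2M)\rceil$, and let $q$ be the least power of two with $q\ge2Ms$. As $q^s\ge d$, there are distinct polynomials $f_1,\dots,f_d$ of degree less than $s$ over $\mathbb F_q$. Identify both the buckets and the seeds in one period with $\mathbb F_q$, and put $h_t(i)=f_i(t)$. Two of the polynomials agree at fewer than $s$ points. ∎

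### Instructions

An *instruction* is a triple $(h,b,y)$ consisting of a hash, a bucket and a value $y\in(0,1)$. At seed $t$, it changes a point by overwriting with $y$ every coordinate $j$ with $h_t(j)=b$.

The instruction *serves* coordinate $i$ of a box $B$ if $h_t(i)=b$ and $y\in I_j$ for every $j$ with $h_t(j)=b$. In that case it puts coordinate $i$ into $I_i$, and it moves no coordinate out of its side. So serving instructions may be applied in any order. A union bound gives:

**(F3)** Suppose that $y\in I_i$, that at most $r$ sides of $B$ miss $y$, and that $h$ is an $M$-hash. Then $(h,h_t(i),y)$ serves $i$ with probability at least $1-r/M$.

Instructions will handle the short sides. The next lemma merges the others.

**Lemma 8.** *Let $|B|\ge2^{-T}$, and let all sides of $B$ have length at least $\tau$. Let $g$ be an $M$-hash with $q$ buckets, where $M\ge32T^2/\tau$. Put $H_b=\bigcap_{i:g_t(i)=b}I_i$, with $H_b=(0,1)$ for an empty bucket. With probability at least $7/8$, all $|H_b|\ge\tau/4$ and $\prod_b|H_b|\ge|B|/2$.*

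*Proof.* Let $\delta_i=1-|I_i|$, so that $\sum_i\delta_i\le T$. Let $X_b$ be the sum of $\delta_i\delta_j$ over pairs $i<j$ in bucket $b$. Then $\mathbb E\sum_bX_b\le T^2/(2M)\le\tau/64$. So $\sum_bX_b\le\tau/8$ with probability at least $7/8$. Assume this.

Fix a nonempty bucket $b$, and let $\sigma$ be the sum of its $\delta_i$ with a largest one omitted. Then $\sigma^2\le2X_b\le1/4$. Hence the product $\Pi_b$ of its side lengths is at least $\tau(1-\sigma)\ge\tau/2$. By Bonferroni's inequality,
$$|H_b|\ge1-\sum_{g_t(i)=b}\delta_i\ge\Pi_b-X_b\ge\Pi_b(1-2X_b/\tau).$$
Both claims follow, since $\sum_b2X_b/\tau\le1/4$. ∎

## 4. A nearly optimal seeded construction

**Proposition 9.** *Fix $\gamma\in(0,1)$. Given integers $d\ge2$, $T\ge1$ and a power of two $w\le1/2$, one can compute in time polynomial in $d2^T$ sets $E_t\subset[0,1]^d$ with the following properties.*

1. *$\#E_t\le C_\gamma2^{(1+\gamma)T}$ for every $t$.*
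2. *The period is at most $C\min\{d,\ T^22^{\sqrt T}/w\}\log d$.*
3. *Every box of volume at least $2^{-T}$ whose sides all have depth at least $w$ is met by $E_t$ with probability at least $3/4$.*

For $w=2^{-T-1}$ the depth condition is automatic. The union over one period then meets every box of volume at least $2^{-T}$. In particular, we obtain in polynomial time a set of dispersion at most $\varepsilon$ and size at most
$$C_\gamma\,\varepsilon^{-1-\gamma}\,d\log d.\tag{7}$$

*Proof.* The construction is recursive in $T$. Put
$$a=\lceil\sqrt T\rceil,\qquad\tau=2^{-a},\qquad q=128T^2/\tau .$$
Note that $\log_2q\le C\sqrt T$.

**Step 1: reduction to dimension $q$.** Suppose that, for each integer $1\le S\le T+a+1$, we have a set $F_S\subset[0,1]^q$ meeting every box of volume at least $2^{-S}$ whose sides have length at least $\tau/4$.

Let $g$ be an (H1) hash with $M=32T^2/\tau$. It has $q$ buckets. For $1\le j\le T$, let $\mathcal I_j$ consist of all instructions $(h^y,b,y)$ such that

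- $y\in(0,1)\cap2^{-j-2}\mathbb Z$ and $\rho(y)\ge w/2$;
- $h^y$ is a fixed (H1) hash with $M=\lceil8T^2/\rho(y)\rceil$;
- $b$ is any bucket of $h^y$.

A harmonic sum gives $\#\mathcal I_j\le\sum_y36T^2/\rho(y)\le CT^32^j$.

Let $E_t$ consist of all points obtained as follows.

- Choose $0\le f\le a$ and $j_1,\dots,j_f\in[T]$ with sum $J\le T+a$.
- Choose $x\in F_{T+a+1-J}$ and form the point $(x_{g_t(i)})_{i\in[d]}$.
- Apply one instruction from each of $\mathcal I_{j_1},\dots,\mathcal I_{j_f}$.

Property 2 follows from Lemma 7.

For property 3, let $B$ be a box as stated there. Call a side *short* if its length is less than $\tau$. There are at most $T/a\le a$ short sides. For each of them put $j_i=\lceil\log_2(1/|I_i|)\rceil\le T$. The sum $J$ of these numbers is at most $T+a$.

Replace the short sides by $(0,1)$. The resulting box $B_0$ contains $B$ and has volume at least $2^{J-a-T}$. By Lemma 8, with probability at least $7/8$ there is $x\in F_{T+a+1-J}$ with $(x_{g_t(i)})_i\in B_0$.

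By (F1)–(F3), each short coordinate $i$ is served by an instruction from $\mathcal I_{j_i}$, except with probability at most $1/(8T)$. There are at most $T$ short coordinates. So with probability at least $3/4$ all these events hold, and then $E_t$ meets $B$.

Counting the choices gives $\#E_t\le(CT^4)^a\max_S2^{T+a+1-S}\#F_S$. Hence
$$\log_2\#E_t\le CT^{3/4}+\max_S\bigl(T-S+\log_2\#F_S\bigr).\tag{8}$$

It remains to supply the sets $F_S$. Let $T_0=T_0(\gamma)$ be a large constant. The constants $C,C_1,C_2$ below do not depend on it.

**Step 2: the case $T\le T_0$.** Every box of volume at least $2^{-S}$ in $[0,1]^q$ contains a $(4q2^S)$-grid box of volume at least $2^{-S-1}$. There are at most $(4q2^S)^{2q}$ such grid boxes. By a union bound, some set $F_S$ of at most $Cq^2S2^S$ points meets them all. The boxes are open, so the points can be taken rational.

Only finitely many sets $F_S$ are needed for $T\le T_0$, and they do not depend on $d$ or $w$. We store them in the algorithm. By (8),
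$$\log_2\#E_t\le\kappa(T)T,\qquad\text{where }\kappa(T):=1+C_1T^{-1/4}.$$

**Step 3: the case $T>T_0$.** Put $s=\lceil T^{3/4}\rceil$. For large $T_0$ we have $2(a+2)\le s\le T/2$. Run the algorithm with input $(q,s,2^{-s-1})$, and let $F$ be the union of its output over one period. Then $F$ meets every box of volume at least $2^{-s}$ in $[0,1]^q$. By induction and property 2,
$$\log_2(q\,\#F)\le\kappa(s)s+C\sqrt T .$$

Consider a box in $[0,1]^q$ of volume at least $2^{-S}$, with all sides of length at least $\tau/4=2^{-a-2}$. Cut $[q]$ greedily into maximal consecutive blocks in which the product of the side lengths is at least $2^{-s}$. In every block except the last, this product is less than $2^{-(s-a-2)}$. So the number of blocks is at most
$$R=1+\lfloor S/(s-a-2)\rfloor .$$
For each block, some point of $F$ lies in all the sides belonging to that block.

We may therefore let $F_S$ consist of all points obtained by cutting $[q]$ into at most $R$ consecutive blocks and copying each block from some point of $F$. Then $\#F_S\le(q\,\#F)^R$. Since $S\le3T$ and $\kappa(s)\ge1$,
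$$\log_2\#F_S\le\kappa(s)\Bigl(1+\frac S{s-a-2}\Bigr)(s+C\sqrt T)\le\kappa(s)\bigl(S+CT^{3/4}\bigr).$$
Insert this in (8) and use $S\le T+a+1$. We obtain
$$\log_2\#E_t\le\kappa(T)T,\qquad\text{where }\kappa(T):=\kappa(s)\bigl(1+C_2T^{-1/4}\bigr).$$

**Step 4: conclusion.** Starting from $T>T_0$, each recursive call at least halves the parameter, and the recursion stops at a value in $[T_0^{3/4},T_0]$. Hence, for large $T_0$,
$$\kappa(T)\le\bigl(1+C_1T_0^{-3/16}\bigr)\exp\bigl(CT_0^{-1/4}\bigr)\le1+\gamma .$$
The values $T\le T_0$ only affect $C_\gamma$. This proves property 1.

The recursion is a single chain of $O(\log(2T))$ calls, each in dimension $d$ or $2^{O(\sqrt T)}$. Our size estimates count all listed points with multiplicity. Each coordinate is a stored rational or a dyadic rational with $O(T)$ bits. So the running time is polynomial in $d2^T$. ∎

## 5. Proof of Theorem 3

Proposition 9 loses a small power of the volume. We remove this loss by treating the $k$ sides of least depth separately. The proposition is applied only to the remaining sides, where there is a power to spare.

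In this section constants may depend on $k$. Put $\gamma=1/(8(2^k-1))$. We may assume that $1/\varepsilon$ is a power of two, because rounding $\varepsilon$ down increases $\alpha$ and multiplies $\Psi_k$ by at most $4$.

### 5.1 Types

Let $|B|\ge\varepsilon$. Let $i_1,\dots,i_k$ index $k$ sides of least depth, and let $z_1\le\dots\le z_k$ be their depths. Define powers of two $r_1\ge\dots\ge r_k\ge1$ by
$$\frac1{4r_a}<z_a\le\frac1{2r_a}.$$
We call $(r_1,\dots,r_k)$ the *type* of $B$. Since $|I_{i_a}|\le1/r_a$, the number
$$K=\frac1{\varepsilon\,r_1\cdots r_k}$$
is a power of two with $K\ge1$. For each type put
$$m_u=d^{u-1}r_u\prod_{a=u}^kr_a\quad(1\le u\le k),\qquad m=\min_um_u,\qquad\ell=1+\frac{\log d}{\log(2r_k)}.$$

**Lemma 10.** *For each type, one can compute in time polynomial in $d/\varepsilon$ a set that meets all boxes of that type and has size at most*
$$C\,m\,K^{1+4\gamma}\min\{\log d,\ \ell^{k+1}\}.$$

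*Proof.* Put $L=\log_2(2K)$. For a box $B$ of the given type, let
$$\lambda_a=r_a|I_{i_a}|\le1,\qquad j_a=\lceil\log_2(1/\lambda_a)\rceil,\qquad J=j_1+\dots+j_k.$$
Let $B'$ be obtained from $B$ by replacing the sides $i_1,\dots,i_k$ by $(0,1)$. Then $|B'|\prod_a\lambda_a\ge1/K$. It follows that $0\le j_a<L$, that $|B'|\ge1/K$, and that
$$|B'|\ge2^{-T'},\qquad\text{where }T'=\log_2K+k-J\ge1 .$$
Every side of $B'$ has depth at least $w=\max\{1/(4r_k),\,1/(2K)\}$.

We treat each of the at most $L^k$ vectors $(j_a)$ separately. Proposition 9 with input $(d,T',w)$ gives sets $E_t$ with
$$\#E_t\le CK^{1+\gamma}2^{-J}\qquad\text{and period}\qquad p'\le CK^\gamma\min\{r_k,K\}\log d .$$

By (F2), the side $I_{i_a}$ contains a point $y_a$ of the set
$$Y_a=\Bigl\{y\in(0,1)\cap\frac{2^{-j_a-2}}{r_a}\mathbb Z:\ \frac1{8r_a}\le\rho(y)\le\frac1{2r_a}\Bigr\}.$$
We have $\#Y_a\le2^{j_a+2}$. By (F1) applied to $B'$, at most $k+8r_a\log K\le9kr_aL$ sides of $B$ miss $y_a$.

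Let $h^a$ be any $M_a$-hash with $M_a=36k^2r_aL$, and let $q_a$ be its number of buckets. By (F3), the instruction $(h^a,h^a_t(i_a),y_a)$ serves $i_a$, except with probability at most $1/(4k)$. Also $E_t$ meets $B'$, except with probability at most $1/4$. For some seed all these events hold. Applying the $k$ instructions to a point of $E_t\cap B'$ then gives a point of $B$.

We therefore list all vectors $(j_a)$, all seeds, all points of $E_t$, and all $k$-tuples of instructions $(h^a,b_a,y_a)$ with $b_a\in[q_a]$ and $y_a\in Y_a$. The resulting points meet every box of the type. Their number is at most
$$CL^kK^{1+\gamma}\,p\,q_1\cdots q_k,\tag{9}$$
where $p$ is the largest period involved.

It remains to choose the hashes. Pick $u$ with $m_u=m$, and use (H0) for $a<u$. For $a\ge u$ there are two options.

*Option 1: use (H1).* Then $q_a\le Cr_aL$ for $a\ge u$, and $p\le CK^\gamma r_u\log d$. So (9) is at most $CmK^{1+3\gamma}\log d$. If $K>\sqrt{r_k}$, then $\log d\le\ell\log(2r_k)\le C\ell K^\gamma$. In that case (9) is also at most $CmK^{1+4\gamma}\ell$, and the lemma follows.

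*Option 2: use (H2).* Suppose $K\le\sqrt{r_k}$. For $a\ge u$, the number of buckets and the period of $h^a$ are at most $Cr_aL\ell$. Moreover,
$$p'\le CK^\gamma\sqrt{r_k}\,\ell\log(2r_k)\le CK^\gamma r_k\ell .$$
So $p\le CK^\gamma r_u\ell$, and (9) is at most $CmK^{1+3\gamma}\ell^{k+1}$.

The algorithm computes the lengths of the two lists and outputs the shorter one. ∎

### 5.2 Summing over the types

Let $P$ be the union of the sets from Lemma 10 over all types. There are at most $(1+\log_2(1/\varepsilon))^k$ types, so $P$ is computed in polynomial time. Clearly $\operatorname{disp}(P)\le\varepsilon$. We show that the sizes decay geometrically away from one balanced type.

For a type, put
$$\xi_a=\log_2(d/r_a),\qquad\zeta_u=\xi_u-\sum_{a<u}\xi_a .$$
Distinct types give distinct vectors $\zeta$, all lying in one translate of $\mathbb Z^k$. Direct calculation gives
$$m_u=\frac d{\varepsilon K}\,2^{-\zeta_u},\qquad\sum_{u=1}^k2^{k-u}\zeta_u=\sum_{a=1}^k\xi_a=\log_2(\varepsilon Kd^k),\tag{10}$$
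$$\xi_k=\zeta_k+\sum_{u<k}2^{k-1-u}\zeta_u.\tag{11}$$

Let $\bar\zeta$ be the mean of the $\zeta_u$ with weights $2^{k-u}/(2^k-1)$. Put
$$\zeta^*=\frac{\log_2(\varepsilon d^k)}{2^k-1},\qquad\Delta=\max_u|\zeta_u-\zeta^*| .$$
Then $\Psi_k=(d/\varepsilon)2^{-\zeta^*}$. By (10), $\bar\zeta-\zeta^*=8\gamma\log_2K\ge0$. Every weight is at least $2^{-k}$, so
$$\max_u\zeta_u-\bar\zeta\ge2^{-k}\max_u|\zeta_u-\bar\zeta| .$$
Consequently,
$$mK^{1+4\gamma}=\Psi_k\,2^{-(\max_u\zeta_u-\bar\zeta)-(\bar\zeta-\zeta^*)/2}\le\Psi_k\,2^{-2^{-k}\Delta}.\tag{12}$$

The coefficients in (11) sum to $2^{k-1}$. Therefore
$$\log_2r_k+2^{k-1}\Delta\ge\log_2d-2^{k-1}\zeta^*=\frac{2^{k-1}}{2^k-1}(\alpha-\alpha_{k-1})\log_2d .$$
Dividing by $\log_2(2r_k)\ge1$ gives
$$\ell\le C(1+\Delta)\Bigl(1+\frac1{\alpha-\alpha_{k-1}}\Bigr).\tag{13}$$

By Lemma 10, (12) and (13),
$$\#P\le C\,\Psi_k\min\Bigl\{\log d,\Bigl(1+\frac1{\alpha-\alpha_{k-1}}\Bigr)^{k+1}\Bigr\}\sum_{\text{types}}(1+\Delta)^{k+1}2^{-2^{-k}\Delta}.$$
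At most $(2j+1)^k$ types have $\Delta\le j$. So the last sum is bounded in terms of $k$ alone. This proves Theorem 3. ∎

### 5.3 Proof of Corollary 4

Write $\varepsilon=d^{-\alpha}$, and choose $k$ with $\alpha_{k-1}<\alpha\le\alpha_k$.

Part (i) follows from Theorem 3 and the lower bound in (3). The finitely many $d$ with $d<k$ or $d^{-\alpha}>1/2$ only affect $C_\alpha$.

For (ii) there are three cases.

- If $\alpha\le1/2$, use Theorem 3 with $k=1$. By (2), the size is at most $C\log(1/\varepsilon)N(\varepsilon,d)$.
- If $\alpha\ge4/\gamma$ or $d\le4/\gamma+2$, then $d\log d\le C_\gamma\varepsilon^{-\gamma/2}$. So (7), with $\gamma/2$ in place of $\gamma$, gives at most $C_\gamma\varepsilon^{-1-\gamma}$ points. The pigeonhole principle gives $N(\varepsilon,d)\ge1/\varepsilon-1$.
- Otherwise $k\le4/\gamma+2<d$ and $\log d\le2\log(1/\varepsilon)$. Theorem 3 and (3) give at most $C_\gamma\log(1/\varepsilon)N(\varepsilon,d)$ points.

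In each case the size is at most $C_\gamma\varepsilon^{-\gamma}N(\varepsilon,d)$. ∎
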